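\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Map}{Map}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
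\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sm}{\mathrm{sm}}

\title[Hodge numbers of character varieties]{Hodge numbers of $G$-character varieties for curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C30. Secondary: 14D20, 14F45, 14M35}
\keywords{Character varieties, surface group, Jordan type holonomy, stable range}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected, almost simple complex group. We consider the representations into $G$ of the fundamental group of a punctured curve of genus $g$, with arbitrary prescribed holonomy around the puncture. We determine their homotopy type and mixed Hodge numbers up to degree roughly $4(g-1)(h^\vee-1)$, where $h^\vee$ is the dual Coxeter number.

Outside type $A$, for trivial and for regular semisimple holonomy, we also find the exact degree in which stability fails and compute the first unstable group. The method is a stratification of the de Rham moduli space by the infinitesimal automorphisms of the underlying bundle.
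\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth complex projective curve of genus $g\ge2$ with a marked point $p$. Let $G$ be a simply connected, almost simple complex group of dimension $n$ and rank $r$, whose basic invariants have degrees $d_1,\dots,d_r$. Consider the map
$$
\mu:G^{2g}\to G,\qquad \mu(A_1,B_1,\dots,A_g,B_g)=\prod_{i=1}^g[A_i,B_i].
$$
For $\xi\in G$, with centraliser $Z_\xi$, put
$$
R_\xi=\mu^{-1}(\xi),\qquad \cM_\xi=[R_\xi/Z_\xi].
$$
The cohomology of $\cM_\xi$ is the equivariant cohomology of $R_\xi$. When the action is proper, it agrees rationally with that of the quotient, the character variety with holonomy $\xi$. We write $R_\xi^{\sm}$ and $\cM_\xi^{\sm}$ for the open parts along which $\mu$ is a submersion.

Logares, Mu\~noz and Newstead \cite{LMN} computed E-polynomials for $\SL(2,\CC)$ and $g\le2$, for every holonomy. In genus $1$ they also obtained most of the individual Hodge numbers. Mart\'{\i}nez and Mu\~noz \cite{MM} extended the E-polynomials to all genera. Their behaviour as $g\to\infty$ is the subject of \cite{HV}.

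An E-polynomial does not separate cohomological degrees, and the cohomology groups themselves are less well understood. For $\GL(n,\CC)$ with generic semisimple holonomy, the Betti numbers are due to Schiffmann \cite{Sc} and Mellit \cite{Me}, following conjectures in \cite{HRV,HLRV}. For the twisted $\GL(n,\CC)$-character varieties, Markman \cite{Ma} proved that tautological classes generate the cohomology. These results use the Dolbeault moduli space, which is smooth and has pure cohomology. That is no longer available when the conjugacy class is not closed, or when there are reducible representations. The recent work \cite{Su} on general reductive groups concerns filtrations on intersection cohomology.

Here we treat ordinary and compactly supported cohomology, with no condition on $\xi$. Let $F$ be the homotopy fibre of $\mu$. Its homotopy type is that of $\Map_*(X,BG)$, independently of $\xi$, and $\pi_i(F)\cong\pi_i(G)^{2g}\oplus\pi_{i+1}(G)$. Set
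$$
m=2h^\vee-2,\qquad D=(2g-1)n,
$$
and let $\epsilon=1$ if $G$ is of type $A$ and $\epsilon=0$ otherwise. Define
$$
k_\xi=\begin{cases}(2g-1)m-2\epsilon&\text{if $\xi$ is regular semisimple},\\ (2g-2)m-2\epsilon&\text{otherwise},\end{cases}
\qquad k'=(2g-3)m-r.
$$

\begin{thm}\label{thm1}
For every $\xi\in G$, the variety $R_\xi$ has pure dimension $D$, and:
\begin{itemize}
\item[(i)] the natural map $R_\xi^{\sm}\to F$ is $k_\xi$-connected;
\item[(ii)] the natural map $R_\xi\to F$ is $k'$-connected;
\item[(iii)] $H_c^{2D-i}(R_\xi;\ZZ)\cong H_i(F;\ZZ)$ for $i<k_\xi$.
\end{itemize}
\end{thm}

For the Hodge numbers, write $H(V)=\sum h^{i,j,j}(V)\,q^jt^i$ and
$$
\Phi_g=\prod_{i=1}^r\frac{(1+q^{d_i}t^{2d_i-1})^{2g}}{1-q^{d_i}t^{2d_i-2}}.
$$

\begin{thm}\label{thm2}
For every $\xi\in G$, the cohomology of $R_\xi^{\sm}$ and of $\cM_\xi^{\sm}$ in degrees below $k_\xi$ has only Hodge types $(j,j)$, and
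$$
H(R_\xi^{\sm})\equiv\Phi_g,\qquad H(\cM_\xi^{\sm})\equiv\Phi_g\,H(BZ_\xi)\pmod{t^{k_\xi}}.
$$
The same holds for $R_\xi$ and $\cM_\xi$ with $k'$ in place of $k_\xi$. For $i<k_\xi$, the mixed Hodge structure $H_c^{2D-i}(R_\xi)$ is isomorphic to $H^i(R_\xi^{\sm})^*(-D)$.
\end{thm}

The next result shows that $k_\xi$ cannot be increased, and identifies what happens in that degree.

\begin{thm}\label{thm3}
Suppose that $G$ is not of type $A$, and that $\xi$ is either $\Id$ or regular semisimple. Then
$$
H_c^{2D-k_\xi}(R_\xi;\ZZ)\cong H_{k_\xi}(F;\ZZ)\oplus\ZZ^a.
$$
In type $C_r$, $r\ge2$, we have $a=2^{2g}$. In the other types $a=1$ for $\xi=\Id$, while for regular semisimple $\xi$ it is the number of long nodes of the extended Dynkin diagram.

If $\xi$ is regular semisimple and $R_\xi=R_\xi^{\sm}$, then the Betti number of $\cM_\xi$ in degree $k_\xi$ exceeds the coefficient of $t^{k_\xi}$ in $\Phi_g|_{q=1}/(1-t^2)^r$ by exactly $a$.
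\end{thm}

For regular semisimple holonomy the values are as follows.
$$
\begin{array}{c|cccccccc}
 &B_r\ (r\ge3)&C_r&D_r\ (r\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
m&4r-4&2r&4r-6&22&34&58&16&6\\
a&r&2^{2g}&r+1&7&8&9&3&2
\end{array}
$$
For example, the rational cohomology of a generic once-punctured $E_8$-character variety is free on tautological generators below degree $58(2g-1)$. Exactly nine further classes appear in that degree.

These theorems fall short of the full mixed Hodge polynomial, which remains the real goal. We do not determine the cohomology beyond degree $k_\xi$. For non-semisimple $\xi$ we do not claim that $k_\xi$ is the best bound for that particular holonomy.

The method builds on several earlier ideas. Comparing a moduli space with $\Map(X,BG)$ by removing a locus of high codimension goes back to Atiyah and Bott \cite{AB}; see also \cite{DU,BGG}. J.~Li \cite{Li} used the holomorphic bundle underlying a flat connection to study $\pi_0$ and $\pi_1$ of $R_{\Id}$. Our de Rham model is a framed form of Boalch's correspondence \cite{Bo}. Passing from connections to bundles with an endomorphism is the analogue of an argument for quivers in \cite{CV}. Our main estimate, Proposition \ref{prop:codim}, is a sharp parahoric version of dimension estimates of Faltings \cite{Fa} and of Beilinson and Drinfeld \cite{BD}. The weights of tautological classes were computed in \cite{HRV,Sh}.

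Section \ref{sec:prelim} collects the general facts that we use, and section \ref{sec:sing} bounds the singular locus. In section \ref{sec:dR} we construct the de Rham model, and in section \ref{sec:strat} we stratify the space of bundles with an endomorphism. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in sections \ref{sec:homotopy}, \ref{sec:hodge} and \ref{sec:unstable} respectively.

\section{Connectivity and Hodge numbers}\label{sec:prelim}

A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

\begin{prop}\label{prop:basic}
\begin{itemize}
\item[(i)] In a complex manifold, or in a smooth stack exhausted by quotient stacks, the inclusion of the complement of a closed analytic subset of codimension $\ge c$ is $(2c-1)$-connected.
\item[(ii)] In a pure-dimensional local complete intersection, such an inclusion is $(c-1)$-connected.
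\item[(iii)] Forgetting the holomorphic structure gives a weak equivalence from the stack of $G$-bundles on $X$ trivialised at $p$ to $\Map_*(X,BG)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) is general position. (ii) is the theorem of Hamm and L\^e \cite{HL} that the rectified homotopical depth of a local complete intersection equals its dimension. For (iii) see \cite{AB,Te}.
\end{proof}

Relative and equivariant cohomology groups of algebraic varieties carry mixed Hodge structures \cite{De}, and $h^{i,j,l}$ denotes the $(j,l)$ Hodge number of $H^i$. We use Deligne's splitting $H_\CC=\bigoplus I^{j,l}$, which is functorial, exact and multiplicative. The primitive generator $x_i\in H^{2d_i-1}(G)$ has type $(d_i,d_i)$. For any linear algebraic group $Z$, the rational cohomology of $BZ$ vanishes in odd degrees and has type $(j,j)$ in degree $2j$.

\section{Adjoint orbits and the singular locus of $R_\xi$}\label{sec:sing}

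Fix a maximal torus $T$ with Lie algebra $\ft\subset\fg$. Every element of $\fg$ is conjugate to some $x=s+e$, where $s\in\ft$ has a Levi subgroup $M$ as centraliser and $e\in\fm$ is nilpotent. Up to conjugation there are finitely many pairs $(M,e)$, which we call \emph{types}. For a given type, write $\fz$ for the centre of $\fm$, and
$$
\zeta=\dim\fz,\qquad o=\dim G\cdot x.
$$
The elements of that type form a cone of dimension $o+\zeta$.

\begin{lem}\label{lem:orbits}
Let $x\ne0$. If $\zeta=0$ then $o\ge m$, with equality only for the minimal nilpotent orbit. If $\zeta\ge1$ then $o\ge m+2(\zeta-\epsilon)$.
\end{lem}

\begin{proof}
The minimal orbit is the orbit of a long root vector. It lies in the closure of every non-zero nilpotent orbit \cite{CM} and has dimension $m$ \cite{Wa}.

If $\zeta\ge1$, choose a maximal proper Levi subgroup $M'\supset M$. Then
$$
o\ge\dim G/M\ge\dim G/M'+2(\zeta-1).
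$$
In type $A$ the least value of $\dim G/M'$ is $2r=m$. In the other types, in the order of the table, it is $4r-2$, $4r-2$, $4r-4$, $32$, $54$, $114$, $30$, $10$. Each of these is at least $m+2$.
\end{proof}

\begin{prop}\label{prop:sing}
We have $\dim(R_\xi\setminus R_\xi^{\sm})\le D-k'$. In particular, $R_\xi$ is a reduced local complete intersection of pure dimension $D$.
\end{prop}

\begin{proof}
The map $\mu$ fails to be a submersion exactly at the tuples which centralise some $x\ne0$ in $\fg$ \cite{Go}.

The variety of commuting pairs in $G$ has dimension $n+r$ \cite{Ri}. For fixed $A$, the solutions of $[A,B]=\eta$ form a coset of the centraliser of $A$, if there are any. Hence every fibre of the single commutator map has dimension at most $n+r$.

Now fix the type of $x$. Choose successively the line through $x$, the first $2g-2$ entries of the tuple, and the last two. This gives at most
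$$
(o+\zeta-1)+(2g-2)(n-o)+(n+r)=D-\bigl((2g-3)o-\zeta+1-r\bigr)
$$
parameters. By Lemma \ref{lem:orbits} this is at most $D-k'$.

Since $m\ge2r$, we have $k'\ge1$. Every component of $R_\xi$ has dimension at least $D$, so it meets $R_\xi^{\sm}$. The last assertion follows.
\end{proof}

\section{A de Rham model for arbitrary holonomy}\label{sec:dR}

\subsection{The local model}
After conjugation, the Jordan decomposition of $\xi$ is
$$
\xi=\exp(2\pi iH)\exp(2\pi iN),
$$
where $H\in\ft$ and $N$ is a nilpotent element fixed by $\exp(2\pi iH)$. Take real and imaginary parts with respect to the coroot lattice, and put $\nu=\operatorname{Re}H+\tau\operatorname{Im}H$. For a general real number $\tau$, every root $\alpha$ satisfies
\begin{equation}\label{eq:nu}
\alpha(\nu)\in\ZZ\iff\alpha(H)\in\ZZ.
\end{equation}
Moving $H$ by the affine Weyl group, we may assume that $\nu$ lies in the closed fundamental alcove. If $\xi=\Id$ then $\nu=0$. If $\xi$ is regular semisimple then $\nu$ is an interior point.

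Let $z$ be a coordinate on a disc $\Delta$ around $p$. The multivalued function $Y=z^Hz^N$ has monodromy $\xi$. It is horizontal for
$$
\nabla_0=z\partial_z-A,\qquad A=H+N',\qquad N'=\Ad(z^H)N.
$$
Assign to $z^k\fg_\alpha$ the \emph{depth} $k-\alpha(\nu)$, where $\fg_0=\ft$. Then $A$ has depth $0$.

Let $\fp$ and $\fk$ be the subalgebras of $\fg((z))$ of depth $\ge0$ and $>0$ respectively. They are the Lie algebras of a parahoric subgroup $P$ and of its pro-unipotent radical $K$. We have
$$
z^2\fg[[z]]\subset\fk\subset\fg[[z]].
$$
The Killing form $\kappa$ satisfies $\kappa(\fp,\fp)\subset\CC[[z]]$, and it gives a perfect pairing $\fp\times\fk\to z\CC[[z]]$.

\begin{lem}\label{lem:gauge}
The group $K$ acts simply transitively on $\nabla_0+\fk$ by gauge transformations. For a holomorphic family of convergent elements of $\nabla_0+\fk$, the corresponding elements of $K$ converge and depend holomorphically on the parameters.
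\end{lem}

\begin{proof}
The operator $z\partial_z-\ad H$ acts on $z^k\fg_\alpha$ by $k-\alpha(H)$, which is non-zero in positive depth. It commutes with the nilpotent operator $\ad N'$. So $z\partial_z-\ad A$ is invertible on each graded piece of $\fk$. The first statement follows by induction on depth.

In a faithful representation, the gauge transformation is a formal power series solution of a linear differential equation with a simple pole. The eigenvalues of the residue do not depend on the parameters. The usual majorant estimate therefore gives locally uniform convergence.
\end{proof}

\subsection{Bundles and connections}
Let $\cB$ be the stack of $G$-bundles $E$ on $X$ together with a $K$-orbit of formal trivialisations at $p$. It is smooth, of some pure dimension $b$. The lattices $\fp$ and $\fk$ define vector bundles $\fp_E$ and $\fk_E$, both equal to $\ad E$ away from $p$. Writing $\Omega$ for the canonical bundle, we have
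$$
\fk_E\otimes\Omega(p)\cong\fp_E^*\otimes\Omega.
$$
Put $v=-\chi(\fp_E)$, which does not depend on $E$. Since $b=-\chi(\fk_E)$ and $\deg\fk_E+\deg\fp_E=-n$, we get $b+v=D$.

Let $\cD$ be the stack of pairs $(E,\nabla)$, where $E\in\cB$ and $\nabla$ is a connection on $E|_{X\setminus p}$ whose germ at $p$ lies in $\nabla_0+\fk$. For fixed $E$, such connections exist locally and form a torsor under the sheaf $\fk_E\otimes\Omega(p)$. By Serre duality, the obstruction to global existence is a linear form on $H^0(\fp_E)$. Therefore
\begin{equation}\label{eq:fibre}
\text{the fibre of $\cD$ over $E$ is empty or isomorphic to }\CC^{\,v+h^0(\fp_E)}.
\end{equation}
Over the open substack
$$
\cB^\circ=\{E\mid H^0(\fp_E)=0\},
$$
the map $\cD\to\cB$ is a torsor under a vector bundle.

\begin{prop}\label{prop:RH}
The stack $\cD$ has trivial stabilisers, and its underlying reduced analytic space is isomorphic to $R_\xi$. There is a weak equivalence $\cB\simeq F$ under which $\cD\to\cB$ becomes the natural map $R_\xi\to F$.
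\end{prop}

\begin{proof}
A point of $R_\xi$ is a flat bundle on $X\setminus p$ with a multivalued horizontal frame of monodromy $\xi$ near $p$. Identifying this frame with $Y$, we glue the bundle to the trivial bundle on $\Delta$. By GAGA this gives a point of $\cD$.

Conversely, for $(E,\nabla)\in\cD$, Lemma \ref{lem:gauge} gives a unique trivialisation in the prescribed $K$-orbit in which $\nabla=\nabla_0$. This trivialisation converges, and $Y$ is the required frame. The two constructions are holomorphic in families and inverse to each other.

Consider the stack of bundles trivialised modulo $z^2$. It is a torsor under a unipotent group both over $\cB$ and over the stack of bundles trivialised at $p$. Hence $\cB\simeq\Map_*(X,BG)$ by Proposition \ref{prop:basic}(iii).

Put $X'=X\setminus\Delta$. The construction of flat bundles identifies $\mu$, up to weak equivalence, with the restriction map
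$$
\Map_*(X',BG)\to\Map_*(\partial X',BG).
$$
Its homotopy fibre is $\Map_*(X,BG)$. Our gluing extends the flat bundle over $\Delta$ by a trivialisation on $\partial X'$ which is the same for all points of $R_\xi$. It therefore gives the inclusion of the fibre in the homotopy fibre.
\end{proof}

\section{A stratification of the bundles with an endomorphism}\label{sec:strat}

Let
$$
\cY=\{(E,\theta)\mid E\in\cB,\ 0\ne\theta\in H^0(\fp_E)\},\qquad c=k_\xi/2.
$$

\begin{prop}\label{prop:codim}
We have $\dim\cY\le b-c$. If $G$ is not of type $A$, the locus where $\theta$ is not generically in the minimal nilpotent orbit has dimension less than $b-c$.
\end{prop}

Let $\cG$ be the smooth group scheme over $X$ which is constant with fibre $G$ away from $p$, and which is the parahoric group scheme of $P$ at $p$. The stack $\Bun_\cG$ is smooth of dimension $v$ \cite{He}. The map $\cB\to\Bun_\cG$ is a $P/K$-torsor, and $\fp_E$ descends along it. So we may work over $\Bun_\cG$. By the \emph{codimension} of a family of pairs over $\Bun_\cG$ we mean $v$ minus its dimension.

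\subsection{The strata}
An invariant polynomial has $T$-weight zero, so it maps $\fp$ into $\CC[[z]]$. Its value on $\theta$ is thus regular on $X$, hence constant. It follows that at the geometric generic point of $X$, the section $\theta$ is conjugate to a constant element $x=s+e\in\fg$, of some type $(M,e)$.

Choose an $\mathfrak{sl}_2$-triple for $e$ in $\fm$ with neutral element in $\ft$, and let $\fm=\bigoplus\fm_j$ be the associated grading. Let $\fu$ be the nilradical of a parabolic subalgebra with Levi factor $\fm$. Define
$$
\fv=\fm_{\ge2}\oplus\fu,\qquad \fq=\fm_{\ge0}\oplus\fu,\qquad \fq'=\fm_{\ge-1}\oplus\fu=\fv^\perp.
$$
Then $\fq$ is the Lie algebra of a parabolic subgroup $Q\supset T$, which preserves $\fv$, $\fq'$ and $s+\fv$. By the theory of $\mathfrak{sl}_2$-triples \cite{CM},
\begin{equation}\label{eq:JM}
Z_G(x)\subset Q,\qquad [\fq,x]=\fv,\qquad o=2\dim\fv+\dim\fm_{-1}.
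\end{equation}

By the first of these facts, $\theta$ defines a reduction to $Q$ at the generic point of $X$. This reduction extends over $X\setminus p$. At $p$ we use the Iwasawa decomposition
$$
G((z))=\bigcup_{w\in W}P\,w\,Q((z)),
$$
where $W$ is the Weyl group. After replacing our data by a $W$-conjugate, the reduction is the constant one in some $P$-trivialisation.

Let $\cQ\subset\cG$ be the subgroup defined by a cocharacter of $T$ which defines $Q$. It is smooth \cite[Proposition 2.1.8]{CGP}, and its $\CC[[z]]$-points are $P\cap Q((z))$. Thus $E$ comes from a $\cQ$-torsor. This torsor defines subbundles
$$
\fv_E\subset\fq_E\subset\fq'_E\subset\fp_E,
$$
and $\theta$ is a section of the affine bundle associated with $s+\fv$.

Let $\cS$ be the stack of triples consisting of:
\begin{itemize}
\item an element $s\in\fz$ with centraliser $M$;
\item a $\cQ$-torsor;
\item a section $\theta$ of the bundle associated with $s+\fv$, lying generically in $Q\cdot(s+e)$.
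\end{itemize}
We have shown that finitely many such stacks cover all the pairs $(E,\theta)$. They are countable unions of stacks of finite type, and their maps to the stack of pairs are representable. It therefore suffices to bound their dimensions.

\subsection{Their dimensions}
For fixed $s$, the deformations of a point of $\cS$ are governed by the complex
$$
\fq_E\xrightarrow{\ [\,\cdot\,,\theta]\ }\fv_E.
$$
Its cokernel is torsion by \eqref{eq:JM}, so its second hypercohomology vanishes. Hence $\cS$ is smooth of dimension $\zeta+\chi(\fv_E)-\chi(\fq_E)$. By Riemann--Roch, its codimension is
\begin{equation}\label{eq:codim}
(g-1)o-\zeta-\bigl(\deg\fv_E+\deg(\fp_E/\fq'_E)\bigr)-\deg(\fq'_E/\fq_E).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:codim}]
There are two pairings with values in $\cO_X$:
$$
\kappa\ \text{ on }\ \fv_E\times(\fp_E/\fq'_E),\qquad\quad \kappa(\theta,[\,\cdot\,,\cdot\,])\ \text{ on }\ \fq'_E/\fq_E.
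$$
The second is well defined because $[\fq,s+\fv]\subset\fv=(\fq')^\perp$. Both are generically non-degenerate, the second because $\ad e:\fm_{-1}\to\fm_1$ is bijective. So both degree terms subtracted in \eqref{eq:codim} are $\le0$, and the codimension is at least $(g-1)o-\zeta$.

Suppose now that $\xi$ is regular semisimple. Every root vector in $\fp$ then has positive depth, so both pairings take values in $\cO_X(-p)$. The two degree terms are at most $-\dim\fv$ and $-\frac12\dim\fm_{-1}$. By \eqref{eq:JM}, the codimension is at least $(g-\frac12)o-\zeta$.

In either case, Lemma \ref{lem:orbits} shows that the bound is at least $c$. When $\epsilon=0$ it exceeds $c$, unless $\zeta=0$ and $o=m$.
\end{proof}

\section{The homotopy type of $R_\xi$}\label{sec:homotopy}

Let $R^\circ\subset R_\xi$ be the inverse image of $\cB^\circ$, and put $\Sigma=R_\xi\setminus R^\circ$. This is a closed analytic subset. If a representation fixes $x\ne0$ in $\fg$, then $x$ gives a flat section of $\ad E$. Its germ at $p$ is $\Ad(z^H)x$, which lies in $\fp$. Hence $R^\circ\subset R_\xi^{\sm}$.

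Let $\cB_j\subset\cB$ be the locus where $h^0(\fp_E)=j$. Proposition \ref{prop:codim} gives
\begin{equation}\label{eq:Bj}
\dim\cB_j+j\le b-c\qquad(j\ge1).
\end{equation}
This has two consequences.
\begin{itemize}
\item By \eqref{eq:fibre}, $\dim\Sigma\le D-c$.
\item The complement of $\cB^\circ$ has codimension at least $c+1$. Since $R^\circ\to\cB^\circ$ is an affine bundle, Propositions \ref{prop:basic}(i) and \ref{prop:RH} show that $R^\circ\to F$ is $(2c+1)$-connected. In particular, $R_\xi$ is not empty.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) The inclusion $R^\circ\subset R_\xi^{\sm}$ is surjective on $\pi_i$ for $i\le2c-1$. Its composite with the map to $F$ is bijective on $\pi_i$ for $i\le2c$. Thus $\pi_i(R_\xi^{\sm})\to\pi_i(F)$ is injective for $i<2c$ and surjective for $i\le2c$.

(ii) By Propositions \ref{prop:sing} and \ref{prop:basic}(ii), the inclusion $R_\xi^{\sm}\subset R_\xi$ is surjective on $\pi_i$ for $i<k'$. Since $k'\le k_\xi$, the same argument applies.

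(iii) Take integer coefficients. Capping with the fundamental class of $R_\xi$, we obtain
$$
H_i(R^\circ)\cong H_c^{2D-i}(R^\circ)\to H_c^{2D-i}(R_\xi)\to H_i(R_\xi)\to H_i(F).
$$
The composite is an isomorphism for $i\le2c$. So the first arrow is split injective in that range. The long exact sequence of the pair $(R_\xi,\Sigma)$ then gives
\begin{equation}\label{eq:split}
H_c^{2D-i}(R_\xi)\cong H_i(F)\oplus H_c^{2D-i}(\Sigma)\qquad(i\le2c).
\end{equation}
The last summand vanishes for $i<2c$, because $\dim\Sigma\le D-c$.
\end{proof}

\section{Hodge numbers of $\cM_\xi$}\label{sec:hodge}

\subsection{Proof of Theorem \ref{thm2}}
The isomorphism of Proposition \ref{prop:RH} is not algebraic, so we construct the generators directly. Let $(V,k)$ be $(R_\xi^{\sm},k_\xi)$ or $(R_\xi,k')$.

The classes $x_i$ are primitive, so $\mu^*x_i=0$ in $H^*(G^{2g})$. View $x_i$ as a class in $H^*(G,\xi)$. Its pull-back to $H^*(G^{2g},V)$ is then the coboundary of some
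$$
f_i\in H^{2d_i-2}(V;\CC).
$$
By exactness of Deligne's splitting, we may choose $f_i$ in $I^{d_i,d_i}$.

The same construction on $F$ gives classes which restrict to the polynomial generators of $H^*(\Omega G;\CC)$ on the fibre of $F\to G^{2g}$. By Leray--Hirsch, $H^*(F;\CC)$ is a polynomial algebra on these classes over $H^*(G^{2g};\CC)$. Their restrictions to $V$ differ from the $f_i$ by classes coming from $G^{2g}$. So Theorem \ref{thm1} shows that
$$
H^*(G^{2g};\CC)[f_1,\dots,f_r]\to H^*(V;\CC)
$$
is an isomorphism in degrees below $k$. It respects Hodge types, and hence $H(V)\equiv\Phi_g\pmod{t^k}$.

These generators extend equivariantly. The class $x_i$ lifts to $\tilde x_i\in H_G^*(G)$, the slant product of a characteristic class of the universal flat bundle on a circle with the class of that circle. Then $\mu^*\tilde x_i$ is the corresponding slant product with $[\partial X']\in H_1(X')$. It is therefore zero.

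Since $H^*(BZ_\xi)$ is even, $\tilde x_i$ lifts to $H^*_{Z_\xi}(G,\xi)$. We can thus repeat the construction of $f_i$ in equivariant cohomology. It follows that $H^i_{Z_\xi}(V)\to H^i(V)$ is surjective for $i<k$. Choose lifts which preserve Hodge types. By Leray--Hirsch they give an isomorphism
$$
H^*(BZ_\xi)\otimes H^*(V)\cong H^*_{Z_\xi}(V)
$$
in degrees below $k$, compatible with Hodge types.

Finally, the proof of \eqref{eq:split} applies equally to $R_\xi^{\sm}$. So the morphism of mixed Hodge structures $H_c^{2D-i}(R_\xi^{\sm})\to H_c^{2D-i}(R_\xi)$ is bijective for $i<k_\xi$. Poincar\'e duality on $R_\xi^{\sm}$ completes the proof.\qed

\subsection{The case of $\SL(2,\CC)$}
Here the centraliser of any $x\ne0$ is abelian, so $R_\xi=R_\xi^{\sm}$ unless $\xi=\Id$. We have
$$
\Phi_g=\frac{(1+q^2t^3)^{2g}}{1-q^2t^2}.
$$
Write $J_\pm$ for the two Jordan types and $\xi_\lambda$ for a regular diagonal matrix. Then
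\begin{align*}
H(\cM_{\Id})&\equiv\Phi_g/(1-q^2t^4)&&\pmod{t^{4g-7}},\\
H(\cM_{-\Id})&\equiv\Phi_g/(1-q^2t^4)&&\pmod{t^{4g-6}},\\
H(\cM_{J_\pm})&\equiv\Phi_g&&\pmod{t^{4g-6}},\\
H(\cM_{\xi_\lambda})&\equiv\Phi_g/(1-qt^2)&&\pmod{t^{4g-4}}.
\end{align*}
The first line concerns the stack, and not the GIT quotient.

\begin{rmk}
It follows that
$$
H(\cM_{\xi_\lambda})\equiv H(\cM_{J_-})+(qt^2+q^2t^4)\,H(\cM_{-\Id})\pmod{t^{4g-6}}.
$$
Under Poincar\'e duality this is the graded form, in our range, of the identity $e(\cM_{\xi_\lambda})=e(\cM_{J_-})+(q+1)e(\cM_{-\Id})$ observed in \cite{LMN}.
\end{rmk}

\section{The first unstable group}\label{sec:unstable}

We now assume the hypotheses of Theorem \ref{thm3}. By \eqref{eq:split}, the number $a$ in that theorem is the number of irreducible components of $\Sigma$ of dimension $D-c$.

\begin{lem}\label{lem:components}
The components of $\Sigma$ of dimension $D-c$ correspond bijectively to the components of $\cY$ of dimension $b-c$.
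\end{lem}

\begin{proof}
We first show that the obstruction to the existence of a connection vanishes on every nilpotent $\theta\in H^0(\fp_E)$. Since $N=0$, condition \eqref{eq:nu} shows that the whole of $P$ preserves $\nabla_0+\fk$. Take the reduction to $\cQ$ attached to $\theta$. As $H\in\fq$, there exist locally connections of the required form which preserve this reduction. So the obstruction comes from
$$
H^1\bigl((\fq_E\cap\fk_E)\otimes\Omega(p)\bigr).
$$
It annihilates $\theta$, because $\theta$ is a section of $\fv_E$ and $\kappa(\fq,\fv)=0$.

The components of $\cY$ of dimension $b-c$ correspond to the components $\Gamma$ of the strata $\cB_j$ with $\dim\Gamma+j=b-c$. By Proposition \ref{prop:codim}, every $\theta$ over such a $\Gamma$ is nilpotent. Hence $\cD$ restricts over $\Gamma$ to an affine bundle, whose total space has dimension $D-c$. By \eqref{eq:fibre} and \eqref{eq:Bj}, the rest of $\Sigma$ has smaller dimension.
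\end{proof}

\subsection{The strata of minimal type}
By Proposition \ref{prop:codim}, we need only consider the strata for which $M=G$ and $\fv=\fg_\beta$, with $\beta$ a long root. Here the reduction to $Q$ is determined by $\theta$. So $\cS$ maps injectively to the stack of pairs and preserves automorphism groups.

If $\xi=\Id$, there is a single Iwasawa double coset, and all $\beta$ give the same locus. If $\xi$ is regular semisimple, then $P$ is an Iwahori subgroup. The double cosets are then indexed by the long roots, and distinct $\beta$ give disjoint loci.

Put $l_\gamma=\lceil\gamma(\nu)\rceil$, so that
$$
\fp\cap\fg_\gamma((z))=z^{l_\gamma}\fg_\gamma[[z]].
$$
Let $\ell=\deg\fv_E$. We have $\ell\ge0$, since $\theta$ is a non-zero section of this line bundle.

The roots of $\fm_1$ form $h^\vee-2$ unordered pairs $\{\gamma,\gamma'\}$ with $\gamma+\gamma'=\beta$. Since $\beta$ is long, these are all the decompositions of $\beta$ into two roots. The Killing form and the Pfaffian of $\kappa(\,\cdot\,,[\,\cdot\,,\cdot\,])$ give maps of line bundles
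$$
\fv_E\otimes(\fp_E/\fq'_E)\to\cO_X,\qquad \fv_E^{\otimes(h^\vee-2)}\otimes\det(\fq'_E/\fq_E)\to\cO_X.
$$
Both are isomorphisms away from $p$, and their orders at $p$ can be read off from the root lattices. Substituting in \eqref{eq:codim}, we find that the codimension equals
\begin{equation}\label{eq:min}
(g-1)m+(h^\vee-2)\ell+(l_\beta+l_{-\beta})+\sum_{\{\gamma,\gamma'\}}(l_\beta+l_{-\gamma}+l_{-\gamma'}).
\end{equation}
Note that $h^\vee\ge3$. There are two cases.
\begin{itemize}
\item If $\xi=\Id$, every $l_\gamma$ is zero. So \eqref{eq:min} equals $c$ exactly when $\ell=0$.
\item If $\xi$ is regular semisimple, then $l_\gamma+l_{-\gamma}=1$ for every root. Each term of the sum is $1$ or $2$, and it is $2$ exactly when $l_\beta=l_\gamma+l_{\gamma'}$. So \eqref{eq:min} equals $c=(g-1)m+h^\vee-1$ exactly when $\ell=0$ and the positive affine root $l_\beta-\beta$ is indecomposable, that is, simple. This means that either $-\beta$ is a long simple root and $l_\beta=0$, or $\beta$ is the highest root and $l_\beta=1$.
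\end{itemize}

\subsection{Counting components}
Fix one of these roots $\beta$. The locus $\ell=0$ in $\cS$ classifies $\cQ$-torsors with a trivialisation of $\fv_E$. Equivalently, the line bundle associated with the character $\beta$ is identified with $\cO_X(l_\beta p)$.

As $G$ is not of type $A$, the parabolic $Q$ is maximal. Let $\omega$ be the generator of its character group of which $\beta$ is a positive multiple. The fibres of
$$
\omega:\Bun_\cQ\to\Bun_{\CC^*}
$$
are non-empty and connected. Indeed, passing to the Levi quotient and then forgetting the structure at $p$ are smooth surjections with connected fibres. The kernel of $\omega$ on the Levi factor is semisimple and simply connected, so the last step also has connected fibres \cite{He}.

Outside type $C$ we have $\beta=\omega$. Each admissible $\beta$ therefore contributes one component. This gives $a=1$ for $\xi=\Id$, and one component for each long node of the extended diagram in the regular case.

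In type $C$ we have $\beta=2\omega$, so the components correspond to the square roots of $\cO_X(l_\beta p)$. There are $2^{2g}$ of them if $l_\beta=0$, and none if $l_\beta=1$. There is only one long simple root, so $a=2^{2g}$ for both holonomies.

\subsection{The Betti number of $\cM_\xi$}
Suppose finally that $\xi$ is regular semisimple and $R_\xi=R_\xi^{\sm}$. Then $Z_\xi=T$. The composite
$$
H^i(F)\to H^i(R_\xi)\to H^i(R^\circ)
$$
is bijective for $i\le2c$. The exact sequence of the pair $(R_\xi,R^\circ)$ therefore shows that $H^{2c}(R_\xi)$ is the direct sum of $H^{2c}(F)$ and the free group on the classes of the $a$ components.

These components are $T$-invariant, since $T$ is connected and preserves $\fp$. So their classes extend equivariantly. The classes coming from $F$ also extend, by section \ref{sec:hodge}. Leray--Hirsch now applies up to and including degree $2c$. This gives the stated Betti number and completes the proof of Theorem \ref{thm3}.\qed

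\begin{thebibliography}{HLRV}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[Bo]{Bo} P. Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups 16 (2011).

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'{\i}a-Prada and P. Gothen, \emph{Homotopy groups of moduli spaces of representations}, Topology 47 (2008).

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[CV]{CV} W. Crawley-Boevey and M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. 155 (2004).

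\bibitem[DU]{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{An application of transversality to the topology of the moduli space of stable bundles}, Topology 34 (1995).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[Go]{Go} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[HV]{HV} M. Hablicsek and J. Vogel, \emph{Motivic (representation) stability of representation varieties and character stacks}, arXiv:2505.06879.

\bibitem[HL]{HL} H. Hamm and L\^e D\~ung Tr\'ang, \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[HLRV]{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).

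\bibitem[HRV]{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem[He]{He} J. Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. 347 (2010).

\bibitem[Li]{Li} J. Li, \emph{The space of surface group representations}, Manuscripta Math. 78 (1993).

\bibitem[LMN]{LMN} M. Logares, V. Mu\~noz and P. E. Newstead, \emph{Hodge polynomials of $\SL(2,\CC)$-character varieties for curves of small genus}, arXiv:1106.6011.

\bibitem[Ma]{Ma} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

\bibitem[MM]{MM} J. Mart\'{\i}nez and V. Mu\~noz, \emph{E-polynomials of the $\SL(2,\CC)$-character varieties of surface groups}, arXiv:1407.6975.

\bibitem[Me]{Me} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. 192 (2020).

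\bibitem[Ri]{Ri} R. W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. 38 (1979).

\bibitem[Sc]{Sc} O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016).

\bibitem[Sh]{Sh} V. Shende, \emph{The weights of the tautological classes of character varieties}, Int. Math. Res. Not. (2017).

\bibitem[Su]{Su} T. Su, \emph{The P=W conjecture for reductive groups}, arXiv:2611.39492.

\bibitem[Te]{Te} C. Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998).

\bibitem[Wa]{Wa} W. Wang, \emph{Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. 127 (1999).

\end{thebibliography}

\end{document}
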